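# Compression, estimation and mixing for Markov sources of bounded and unbounded memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Markov sources are hard to compress, which are hard to estimate, and what slow mixing costs.

For binary sources of unbounded memory with an exponential continuity rate, both problems are governed by one exponent, the root of a pressure equation. No mixing or positivity assumption is needed. For Hölder classes the hardest sources have a vanishing transition probability, and the minimax exponent depends on the Hölder constant. For the class of Wu, Hosseini and Santhanam we find the exact order of the redundancy, and its leading constant when the continuity rate is polynomial.

For stationary chains with $k\ge3$ states, $n\ge k^2$ observations, and mixing or relaxation time at most $T$, the minimax prediction risk has order $\frac{k^2}{n}\log(2+\min(n,T)/k^2)$. From an arbitrary initial state, and for $n\ge k^3$, it has order $\frac{k^3}{n}\log(2+n/k^3)$. These two results settle cases left open by Han, Jana and Wu.

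## 1. Results

Wu, Hosseini and Santhanam [1] asked how compression and estimation are related for Markov sources. They proposed a dichotomy: compression is governed by fast-mixing sources with transition probabilities away from 0 and 1, whereas estimation is hurt by slow mixing. We examine both halves quantitatively.

Logarithms are natural unless a base is shown. The letters $c,C$ denote positive constants that may change from line to line.

### 1.1 Unbounded memory

A *past* is a left-infinite binary sequence. Write $x\wedge y$ for the length of the longest common suffix of $x$ and $y$, and $[w]$ for the set of pasts ending in the word $w$.

A *kernel* is a continuous function $g$ from pasts to $[0,1]$, giving the probability that the next symbol is 1. Kernels carry the supremum norm. A kernel has *order* $j$ if it depends only on the last $j$ symbols. Let $P_{g,x}(w)$ be the probability that the past $x$ is followed by $w$, and $P^n_{g,x}$ the law of the next $n$ symbols.

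For a class $\mathcal G$ of kernels define

$$R_n=\inf_Q\sup_{g,x}D(P^n_{g,x}\|Q),\qquad \bar R_n=\inf_Q\sup_{g,\mu}D(\mu^n\|Q),$$

$$\mathrm{Est}_n=\inf_{\hat g}\sup_{g,\mu}\mathbb E_\mu\, d\big(g(X_{-\infty}^n)\,\|\,\hat g(X_1^n)\big).$$

Here $g\in\mathcal G$, $\mu$ ranges over the stationary processes with kernel $g$, and $d$ is binary relative entropy. Thus $R_n$ is the redundancy studied in [1], $\bar R_n$ is its stationary version, and $\mathrm{Est}_n$ is the minimax risk of estimating the current transition probability.

Let $\delta_0\ge\delta_1\ge\cdots$ be positive and tend to $\delta_\infty=0$. We study two classes.

* $\mathcal A_\delta$ consists of the kernels with $|g(x)-g(y)|\le\delta_{x\wedge y}$. This is the classical continuity rate of a chain of infinite order.
* $\mathcal M_\delta$ consists of the kernels with $P_{g,x}(a)\le(1+\delta_{x\wedge y})P_{g,y}(a)$ for $a=0,1$ whenever $x\wedge y\ge1$. This is the ratio condition of [1].

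Our lower bounds use only finite-order kernels, so the results also hold under the convention of [1] that memory is finite but unbounded.

**Previous results.** For $\mathcal M_\delta$, the paper [1] states the upper bounds $O(n/\log^{\alpha-1}n)$ when $\delta_\ell=\ell^{-\alpha}$ with $\alpha>1$, and $O(n^{1/(1+2\alpha)}\log n)$ when $\delta_\ell=2^{-\alpha\ell}$. Optimizing its Theorem 1 gives lower bounds of order $n/\log^{2\alpha+1}n$ and $(n/\log n)^{1/(1+2\alpha)}$.

Under classical continuity rates, upper bounds for related estimation problems are known under positivity or mixing assumptions [6, 7]. I know of no previous determination of the minimax exponent for $\mathcal A_\delta$. Sharp rates are known for other infinite-memory models: hidden Markov and renewal processes [3], and logistic models with exogenous inputs [8].

**The exponent.** Suppose $\delta_\ell=2^{-\alpha\ell+o(\ell)}$ with $\alpha>0$. For $0<s\le1$ put

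$$Z_\ell(g,s)=\sup_x\sum_{|w|=\ell}P_{g,x}(w)^s,\qquad \Pi_g(s)=\lim_{\ell\to\infty}\tfrac1\ell\log_2Z_\ell(g,s).$$

By submultiplicativity, the limit exists and equals the infimum. The *pressure* $\Pi_g$ is nonincreasing, and $0\le\Pi_g(s)\le1-s$.

Let $\kappa(g)=2$ if $0<g<1$ everywhere, and $\kappa(g)=1$ otherwise. Define

$$\sigma(g)=\inf\{s\in(0,1]:\ \Pi_g(s)<\kappa(g)\,\alpha s\}.$$

When positive, this is the root of $\Pi_g(s)=\kappa(g)\alpha s$, an equation of the kind Bowen used for Hausdorff dimension [11].

**Theorem 1 (pressure formula).** Let $\delta_\ell=2^{-\alpha\ell+o(\ell)}$.

(a) Let $g\in\mathcal A_\delta$ have $\sigma(g)>0$, and let $\varepsilon>0$. For every sufficiently small neighbourhood $V$ of $g$ in $\mathcal A_\delta$, each of $R_n(V)$, $\bar R_n(V)$ and $n\,\mathrm{Est}_n(V)$ lies between $n^{\sigma(g)-\varepsilon}$ and $n^{\sigma(g)+\varepsilon}$ for large $n$. The upper bounds also hold if $\sigma(g)=0$.

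(b) The function $\sigma$ attains a maximum $\sigma_*$ on $\mathcal A_\delta$. For the whole class, each of the three quantities equals $n^{\sigma_*+o(1)}$.

One code and one estimator, independent of $g$ and $\delta$, attain all these upper bounds.

**Corollary 2 (the hardest sources).** Let $\delta_0=1$ and $\delta_\ell=\min(1,L2^{-\alpha\ell})$ for $\ell\ge1$. Among kernels with $0<g<1$, the fair coin is the unique maximizer of $\sigma$, with value $1/(1+2\alpha)$. For the whole class, however,

$$\frac1{1+2\alpha}<\sigma_*(L)<\frac1{1+\alpha}\qquad\text{for every }L>0.$$

The exponent is nondecreasing in $L$. With $\varphi=(1+\sqrt5)/2$,

$$\lim_{L\to0}\sigma_*(L)=\frac{\log_2\varphi}{\log_2\varphi+\alpha},\qquad \lim_{L\to\infty}\sigma_*(L)=\frac1{1+\alpha}.$$

So the hardest sources have a vanishing transition probability. Unlike in classical Hölder regression, the constant $L$ changes the exponent. For $\alpha=1$, strictly positive kernels give at most $1/3$, while the exponent of the class has limits $0.409\ldots$ and $1/2$.

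Under the ratio condition, sources near the fair coin do determine the rate.

**Theorem 3 (the class of [1]).** For $\mathcal M_\delta$ and every $\alpha>0$:

(a) If $\delta_\ell\sim L\ell^{-\alpha}$, then $R_n\sim\bar R_n\sim n\,\mathrm{Est}_n\sim \dfrac{L^2n}{8(\log_2n)^{2\alpha}}$.

(b) If $\delta_\ell\asymp2^{-\alpha\ell}$, then $R_n\asymp\bar R_n\asymp n\,\mathrm{Est}_n\asymp n^{1/(1+2\alpha)}$.

In particular, the first two lower bounds displayed in Corollary 2 of the preprint [1] are too large by a factor $\log n$.

### 1.2 The price of slow mixing

In the classes above, estimation costs as much as compression per symbol, even though arbitrarily slow sources are allowed. With finitely many states, mixing does matter.

Let $X_1,\dots,X_n$ be a Markov chain on $k$ states with unknown transition matrix $P$, whose rows are $P_i$. The risk of a predictor $\hat q$ is $\mathbb E\,D(P_{X_n}\|\hat q(X_1^n))$. Let $\mathrm{Risk}(k,n,T)$ be the minimax risk over stationary chains in any one of the following classes.

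1. Irreducible reversible chains with absolute spectral gap at least $1/T$.
2. Chains with total-variation mixing time at most $T$, at threshold $1/4$.
3. Chains satisfying $\operatorname{Var}\sum_{t=1}^hf(X_t)\le Th\operatorname{Var}f(X_1)$ for all $f$ and $h$.

The value $T=\infty$ means no restriction on mixing.

**Previous results.** For two states and $T=\infty$, the risk has order $(\log\log n)/n$ [4]. Han, Jana and Wu [2] proved the order $\frac{k^2}n\log\frac n{k^2}$ for $T=\infty$ and $3\le k\le c\sqrt n$.

They determined the dependence on the spectral gap only for $k=2$. For larger $k$ they obtained $O(k^2/n)$ in class 1 when $T\lesssim(k/\log k)^{1/4}$, or when $k\gtrsim\log^6n$ and $T\lesssim k/\log^2(n+k)$. Their upper bounds use stationarity.

**Theorem 4 (mixing).** For $k\ge3$, $n\ge k^2$ and $4\le T\le\infty$, in each of the three classes,

$$\mathrm{Risk}(k,n,T)\asymp\frac{k^2}{n}\log\Big(2+\frac{\min(n,T)}{k^2}\Big).$$

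**Theorem 5 (arbitrary start).** For $k\ge3$ and $n\ge k^3$, the minimax risk over all $k$-state chains and all initial laws has order

$$\frac{k^3}{n}\log\Big(2+\frac n{k^3}\Big).$$

The constants in both theorems are absolute. One explicit predictor, which does not know $T$, attains both upper bounds.

The rate $k^2/n$ therefore persists exactly up to $T\asymp k^2$. The redundancy $\mathrm{Red}_{k,t}$ of $k$-state chains at length $t\ge Ck^2$ has order $k^2\log(t/k^2)$ [5, 2]. Hence Theorem 4 can be written as

$$n\cdot\mathrm{Risk}(k,n,T)\asymp k^2+\mathrm{Red}_{k,\min(n,T)}.$$

In words, *the price of slow mixing for estimation is the redundancy of compressing one mixing time of data.*

## 2. Two tools

**Lemma 6.** For every class of kernels and $N\ge n\ge1$, we have $\bar R_n\le R_n$, $\bar R_n\le\bar R_N$, and

$$\frac{\bar R_N-R_n}{N}\le\mathrm{Est}_n\le\frac{R_n}{n}.$$

*Proof.* The first two inequalities follow from convexity and marginalization. For stationary $\mu$, the chain rule gives

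$$\mathbb E_\mu D(P^n_{g,X_{-\infty}^0}\|Q)=\sum_{t=0}^{n-1}\mathbb E_\mu\, d\big(g(X_{-\infty}^t)\,\|\,Q(1|X_1^t)\big).$$

By stationarity and convexity, the estimator $\frac1n\sum_{t=0}^{n-1}Q(1|X_{n-t+1}^n)$ has risk at most $1/n$ times this sum. This is the averaging device of [10, 2, 3].

Conversely, code the first $n$ symbols with $Q$, and code each later symbol by applying an estimator to the preceding $n$ symbols. This gives $\bar R_N\le R_n+(N-n)\mathrm{Est}_n$. ∎

If a random parameter $\theta$ selects a stationary source in the class, then $\bar R_n\ge I(\theta;X_1^n)$. Suppose $\theta$ consists of $J$ independent fair bits, each of which can be guessed from $X_1^n$ with error probability at most $1/4$. Then Fano's inequality gives

$$\bar R_n\ge\sum_{i=1}^JI(\theta_i;X_1^n)\ge J/8.\tag{1}$$

## 3. Proof of Theorem 1

Fix $g\in\mathcal A_\delta$ and write $\kappa=\kappa(g)$.

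### 3.1 Upper bound

We use a mixture over context trees, in the spirit of [9]. A model is a finite full binary suffix tree with a parameter in $(0,1)\cap\frac1{10n}\mathbb Z$ at each leaf. It codes an initial segment, of length equal to its depth, as fair bits. Give a model with $J$ leaves the weight $(40n)^{-J}$. There are at most $4^{J-1}/J$ such trees (a Catalan number), and the Catalan series shows that the weights sum to at most 1. Let $Q$ be the normalized mixture.

Let $\sigma(g)<s\le1$ and put $\bar P_f(w)=\sup_xP_{f,x}(w)$. We claim that, uniformly for $f$ in a neighbourhood $V$ of $g$,

$$\sum_w\big(\bar P_f(w)\,\delta_{|w|}^\kappa\big)^s\le C,\tag{2}$$

where the sum is over all finite words.

Choose $\gamma<\kappa\alpha$ and $\ell_0$ with $Z_{\ell_0}(g,s)<2^{\gamma s\ell_0}$. Let $P^\epsilon_{g,x}(w)$ be the product defining $P_{g,x}(w)$, with $\epsilon$ added to every factor. For small $\epsilon$ the same strict inequality holds for $P^\epsilon$. Submultiplicativity then gives

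$$\sum_{|w|=\ell}P^\epsilon_{g,0^\infty}(w)^s\le C2^{\gamma s\ell}.$$

Suppose $\|f-g\|\le\epsilon/2$, and fix $j$ with $\delta_j\le\epsilon/2$. Every factor of $P_{f,x}(w)$ after the $j$th is at most the corresponding factor of $P^\epsilon_{g,0^\infty}(w)$. Thus $\bar P_f(w)\le\epsilon^{-j}P^\epsilon_{g,0^\infty}(w)$, and (2) follows. If $\kappa=2$, shrink $V$ so that its kernels are uniformly bounded away from 0 and 1.

Given $f\in V$, take as internal nodes the words with $n\bar P_f(w)\delta_{|w|}^\kappa>1$. This set is closed under taking suffixes. The resulting tree has depth $O(\log n)$, and by (2) it has $O(n^s)$ leaves.

At a leaf $w$ put $\Delta=\min(\delta_{|w|},1)+1/n$. Let $q_w$ be the grid point nearest to $(f(0^\infty w)+\Delta)/(1+2\Delta)$. Then $|f-q_w|\le3\Delta$ on $[w]$, and $\min(q_w,1-q_w)\ge\Delta/10$. If $\kappa=2$, then $q_w$ is moreover bounded away from 0 and 1 for large $n$. Since $d(p\|q)\le(p-q)^2/(q(1-q))$,

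$$d(f(x)\|q_w)\le C(\delta_{|w|}^\kappa+1/n)\qquad(x\in[w]).$$

After the initial segment, the expected number of uses of the leaf $w$ is at most $n\bar P_f(w)\le\delta_{|w|}^{-\kappa}$. Each leaf therefore contributes $O(1)$ to the divergence from this model. Adding the initial segment and the negative logarithm of the model's weight gives

$$\sup_{f\in V,\,x}D(P^n_{f,x}\|Q)=O(n^s\log n).\tag{3}$$

### 3.2 Lower bound

Let $V$ be any neighbourhood of $g$ and let $0<s<\sigma(g)$. We prove

$$\bar R_n(V)\ge n^{s-o(1)}.\tag{4}$$

When $\kappa=1$, exchange the two symbols if necessary so that $g(z)=0$ for some past $z$. The main step is to turn this zero into a whole cylinder of zeros, without leaving the class and with almost no loss of pressure.

Choose $s<s'<\sigma(g)$. Take $\eta\in(0,1/4)$ so small that $V$ contains the closed $4\eta$-ball around $g$ in $\mathcal A_\delta$, that $s(1+\eta)\le s'$, and that

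$$\zeta:=\kappa\alpha(s'-s)+\log_2(1-2\eta)>0.$$

Then choose $j$ with $\delta_j\le\eta$ and

$$\sum_{i\ge1}2^{-i}\log\frac{\delta_j}{\delta_{j+i}}\le\frac\eta4\log\frac1{\delta_j}.\tag{5}$$

This is possible because $\log(\delta_j/\delta_{j+i})\le Ci+o(j)$ uniformly in $i$, whereas $\log(1/\delta_j)\asymp j$.

**Step 1: a positive approximation of finite order.** Put

$$g_0(x)=\eta+(1-2\eta)\max_{y\wedge x\ge j}g(y).$$

This kernel has order $j$, takes values in $[\eta,1-\eta]$, and belongs to $\mathcal A_{(1-2\eta)\delta}$. If $\kappa=2$, set $g_1=g_0$. If $\kappa=1$, set $g_1(x)=\min\{g_0(x),\delta_{\min(x\wedge z,j)}\}$.

Both transition probabilities of $g_1$ are at least $\delta_j$, and at least $1-2\eta$ times those of $g$. Here we use $\delta_j\le\eta$ and, for $\kappa=1$, the bound $g(x)\le\delta_{x\wedge z}$.

Write $p_1(u)=P_{g_1,0^\infty}(u)$. Since $g_1$ has order $j$, we have $p_1(u)\ge\delta_j^j(1-2\eta)^{|u|}P_{g,x}(u)$ for every $x$. Also $Z_\ell(g,s')\ge2^{\kappa\alpha s'\ell}$, because $s'<\sigma(g)$. Hence

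$$\sum_{|u|=\ell}p_1(u)^{s'}\ge\delta_j^j\,2^{(\kappa\alpha s+\zeta)\ell}.\tag{6}$$

**Step 2: a cylinder of zeros.** Given $\ell$, put $m=j+\lceil\log_2(4\ell)\rceil$. We define a word $v$ of length $m$ and a kernel $b$ of order $m$.

If $\kappa=2$, take $v=0^m$ and $b=g_0$. If $\kappa=1$, let the last $j$ symbols of $v$ agree with $z$, and put

$$b=0\ \text{ on }[v],\qquad b(x)=\min\{g_0(x),\delta_{x\wedge v}\}\ \text{ elsewhere}.$$

This is the minimum of $g_0$ and the distance to $[v]$ in the ultrametric $\delta_{x\wedge y}$, so $b\in\mathcal A_\delta$. In both cases $g_1-\delta_j\le b\le g_1\le1-\eta$ and $\|b-g\|\le3\eta$.

Write $p(u)=P_{b,0^\infty}(u)$. We claim that $v$ can be chosen so that

$$\sum_{|u|=\ell}p(u)^s\ge\tfrac12\sum_{|u|=\ell}p_1(u)^{s'}.\tag{7}$$

This is clear for $\kappa=2$. For $\kappa=1$, choose the first $m-j$ symbols of $v$ uniformly at random, and fix $u$.

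A factor of $p(u)$ can be smaller than the corresponding factor of $p_1(u)$ only where a 1 follows a past $x$ with $x\wedge z\ge j$. At such a position the factor of $p_1(u)$ is $\delta_j$. So the number of these positions is at most $\log(1/p_1(u))/\log(1/\delta_j)$.

At each of them, $\Pr(x\wedge v\ge j+i)=2^{-i}$ for $0\le i\le m-j$. The probability that some factor vanishes is therefore at most $\ell2^{j-m}\le1/4$. By (5), the total logarithmic loss in the nonvanishing factors has mean at most $\frac\eta4\log(1/p_1(u))$.

Markov's inequality now gives $p(u)\ge p_1(u)^{1+\eta}$ with probability at least $1/2$. Thus (7) holds in expectation, and hence for some $v$.

**Step 3: many probable words.** Words with $p(u)^s\le2^{-\ell}$ contribute at most 1 to the left side of (7). The other words fall into $O(\ell)$ dyadic ranges of $p(u)$. By (6) and (7), for large $\ell$ there are a set $U\subset\{0,1\}^\ell$ and a number $q_0$ such that

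$$p(u)\ge q_0\ \ (u\in U),\qquad |U|q_0^s\ge c\,2^{(\kappa\alpha s+\zeta)\ell}/\ell.$$

Put $q=\eta^mq_0$. Since $m=O(\log\ell)$, we can fix $\ell$ so large that

$$|U|\ge\big(2^{\kappa\alpha(\ell+m)}/q\big)^s.\tag{8}$$

This also fixes $m,v,b,U$ and $q$.

Under $b$, each word $0^mu$ with $u\in U$ has probability at least $q$ after any past. The word $0^mv$ has probability at least some $c>0$ after any past. Indeed, the only word that can be forbidden is $v1$, and it contains more ones than $0^mv$ does.

**Step 4: planting bits.** For large $K$, let $W$ be the set of the $|U|^K$ words

$$0^mu_1\,0^mu_2\cdots0^mu_K\,0^mv\qquad(u_i\in U).$$

Their common length is $\Lambda=K(\ell+m)+2m$. For $\theta\in\{0,1\}^W$ put

$$g_\theta=b+\delta_\Lambda\sum_{w\in W}\theta_w\mathbf 1_{[w]}.$$

We check that $g_\theta\in\mathcal A_\delta$. For $\kappa=2$ this holds once $\delta_\Lambda\le2\eta\delta_j$, because $b$ has order $j$ and lies in $\mathcal A_{(1-2\eta)\delta}$.

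For $\kappa=1$ only the values on $[v]$ have changed. Two of these differ by at most $\delta_\Lambda$, and they agree if $x\wedge y\ge\Lambda$. If $x\in[v]$ and $y\notin[v]$, both values lie in $[0,\delta_{x\wedge y}]$. So in both cases $g_\theta\in V$ for large $K$.

Each transition probability of $g_\theta$ is at least $1-\delta_\Lambda/\eta$ times that of $b$, and $\Lambda\delta_\Lambda\to0$. Hence each $w\in W$ has probability at least $cq^K$ after any past.

Put $B=\lceil8\delta_\Lambda^{-\kappa}\rceil$ and $n_K=\lceil C\Lambda Bq^{-K}\rceil$. Divide a sample of length $n_K$ into blocks of length $\Lambda$ and compare with a binomial variable. For large $C$, any given $w$ occurs at least $B$ times, with its successor observed, with probability at least $7/8$.

Given $\theta$, the symbols following successive occurrences of $w$ are independent Bernoulli variables with mean $b|_{[w]}+\theta_w\delta_\Lambda$. The first $B$ of them determine $\theta_w$ with error probability at most $1/8$. For $\kappa=2$ this is Chebyshev's inequality. For $\kappa=1$ we have $b|_{[w]}=0$, and it suffices to look for a single 1.

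Choose a stationary process for each $g_\theta$. By (1), $\bar R_{n_K}(V)\ge|U|^K/8$. Since $\log n_K\sim K\log(2^{\kappa\alpha(\ell+m)}/q)$, inequality (8) and the monotonicity of $\bar R_n$ prove (4).

### 3.3 Conclusion

Bounds (3) and (4), with Lemma 6, prove everything in (a) except the lower bound on $\mathrm{Est}_n$. For that bound write $\sigma=\sigma(g)$, shrink $V$ until $R_n(V)\le n^{\sigma(1+\varepsilon/2)}$ for large $n$, and take $N=\lceil n^{1+\varepsilon}\rceil$ in Lemma 6. This gives

$$n\,\mathrm{Est}_n(V)\ge n^{(1+\varepsilon)\sigma-\varepsilon-o(1)}\ge n^{\sigma-\varepsilon}.$$

The class $\mathcal A_\delta$ is compact by the Arzelà–Ascoli theorem. Each $Z_\ell(\cdot,s)$ is continuous, and $\kappa(f)\ge\kappa(g)$ for $f$ near $g$. Hence $\sigma$ is upper semicontinuous and attains its maximum. The maximum is positive, since the fair coin has $\sigma=1/(1+2\alpha)$.

A finite cover by neighbourhoods satisfying (3) gives the upper bounds in (b). Part (a), applied at a maximizer, gives the lower bounds. ∎

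## 4. Proofs of Corollary 2 and Theorem 3

**Proof of Corollary 2.** Suppose $g\not\equiv1/2$. Then $g\ne1/2$ throughout some cylinder of length $j$, so $P^{j+1}_{g,x}$ is nonuniform for every $x$. Strict concavity and compactness give $Z_{j+1}(g,s)<2^{(1-s)(j+1)}$ for $0<s<1$. By continuity in $s$,

$$\sigma(g)<\frac1{1+\kappa(g)\alpha}.$$

This proves the claim about the fair coin. Since $\sigma_*$ is attained, it also gives $\sigma_*(L)<1/(1+\alpha)$.

For $m\ge2$, consider the maximal-entropy chain on sequences that avoid $1^m$. It has order $m-1$. After any past it permits $\asymp\lambda_m^\ell$ words of length $\ell$, each with probability $\asymp\lambda_m^{-\ell}$, where $\lambda_2=\varphi$ and $\lambda_m\to2$. Its pressure is $(1-s)\log_2\lambda_m$, so

$$\sigma=\frac{\log_2\lambda_m}{\log_2\lambda_m+\alpha}.$$

The chain with $m=2$ belongs to the class for every $L$, and $\log_2\varphi>1/2$. This gives the strict lower bound. Every fixed $m$ is allowed once $L$ is large, which gives the limit as $L\to\infty$. Monotonicity holds because the classes are nested.

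As $L\to0$, every limit point of maximizers has order 1. A kernel of order 1 with $\kappa=1$ forbids a two-letter word, so it permits $O(\varphi^\ell)$ words of length $\ell$. Hölder's inequality then gives $\Pi_g(s)\le(1-s)\log_2\varphi$. So no kernel of order 1 has larger $\sigma$ than the chain with $m=2$. Upper semicontinuity finishes the proof. ∎

**Proof of Theorem 3.** *Upper bounds.* Let $\psi$ be the log-odds $\log(g/(1-g))$, clipped to $[-\log n,\log n]$. Its oscillation on a cylinder of length $i\ge1$ is at most $2\delta_i$.

Predicting with log-odds within $\epsilon\le1$ of $\psi$ costs at most $\epsilon^2/8+C/n$ per symbol. Where there is no clipping, this holds because $\log(1+e^y)$ has second derivative at most $1/4$. Where there is clipping, use $d(p\|q)\le(p-q)^2/(q(1-q))$. We take a uniform mixture over finitely many models of order $\ell$, coding the first $\ell$ symbols as fair bits.

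For (a), let $\ell=\lfloor(1-\varepsilon)\log_2n\rfloor$. On each cylinder of length $\ell$, round the midpoint of the range of $\psi$ to a multiple of $1/n$. Then

$$R_n\le C2^\ell\log n+n(\delta_\ell+1/n)^2/8.$$

Let $n\to\infty$ and then $\varepsilon\to0$.

For (b), take $2^\ell\asymp n^{1/(1+2\alpha)}$. For $1\le|w|\le\ell$, let $y_w$ be the multiple of $\delta_\ell$ nearest to $\psi(0^\infty w)$. Given $y_w$, each of $y_{0w}$ and $y_{1w}$ has at most $C\delta_{|w|}/\delta_\ell$ possible values. The logarithm of the number of arrays $(y_w)$ is therefore at most

$$O(\log n)+\sum_{i<\ell}2^{i+1}\log(C\delta_i/\delta_\ell)=O(2^\ell).$$

Hence $R_n\le C(2^\ell+n\delta_\ell^2)=O(n^{1/(1+2\alpha)})$.

*Lower bounds.* Put $a=\delta_\ell/(4+2\delta_\ell)$. For independent fair signs $\theta_u$, $u\in\{0,1\}^\ell$, define

$$g_\theta=\tfrac12+a\theta_u\ \text{ on }[0u],\qquad g_\theta=\tfrac12-a\theta_u\ \text{ on }[1u].$$

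These kernels lie in $\mathcal M_\delta$, and the uniform law on words of length $\ell+1$ is stationary for each of them. For $\ell+1<t\le n$ write $u_t=X_{t-\ell}^{t-1}$.

For (a), take $\ell=\lceil(1+\varepsilon)\log_2n\rceil$. Revealing the symbols of $u_t$ one at a time shows that $\Pr(u_t=u_{t'})\le(\frac12+a)^\ell=o(1/n)$ for $t'<t$. So $u_t$ is new with probability $1-o(1)$.

In that case the likelihood of $X_1^{t-1}$ does not involve $\theta_{u_t}$, and step $t$ contributes $d(\frac12+a\|\frac12)\ge2a^2$ to $I(\theta;X_1^n)$. Thus $\bar R_n\ge(1-o(1))n\delta_\ell^2/8$. Let $\varepsilon\to0$.

For (b), choose $2^\ell\asymp n^{1/(1+2\alpha)}$ with $B:=n2^{-\ell}\ge8a^{-2}$. Since $a\ell\to0$, every word of length $i\le\ell$ has probability $(1+o(1))2^{-i}$ after any past. The number $N_u$ of times $t$ with $u_t=u$ therefore satisfies

$$\mathbb EN_u\sim B,\qquad \mathbb EN_u^2\le(1+o(1))B^2+O(B).$$

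So $N_u\ge B/2$ with probability tending to 1. At these times the bits $X_t\oplus X_{t-\ell-1}$ are independent with mean $\frac12+a\theta_u$. By Chebyshev's inequality, a majority vote among the first $\lfloor B/2\rfloor$ of them recovers $\theta_u$ with total error probability at most $1/4$. Now (1) gives $\bar R_n\ge2^\ell/8$.

The claims about $\mathrm{Est}_n$ follow from Lemma 6 with $N=Kn$. In (a) let $K\to\infty$ after $n\to\infty$. In (b) take $K$ to be a large constant. ∎

## 5. Upper bounds in Theorems 4 and 5

From now on all constants are absolute.

### 5.1 The predictor

Given $m\ge0$ symbols from $\{1,\dots,k\}$ with counts $n_j$, let $\nu=1+\#\{j:n_j>0\}$. Predict with the normalization of the weights

$$w_j=\frac{n_j}m\quad(n_j>0),\qquad w_j=\frac{\nu}{k(m+1)}\quad(n_j=0).$$

Letting the mass of unseen symbols grow with the number of seen symbols is an idea of Witten and Bell [12].

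For a path $y_1^t$, let $q(y_1^t)$ be this rule applied to the successors of the earlier visits to $y_t$. With $h=\lfloor n/2\rfloor$, our predictor is

$$\hat q(X_1^n)=\frac1{n-h}\sum_{t=h+1}^nq(X_{n-t+1}^n).\tag{9}$$

The next lemma controls the loss of the rule at sample sizes that may depend arbitrarily on the data.

**Lemma 7.** Let $L_m$ be the divergence from $p$ to the prediction made after $m$ terms of an i.i.d. sequence with law $p$. Let $a_0,a_1,\ldots\in[0,1]$ be arbitrary random variables on the same probability space. For an integer $B\ge1$ put $\rho=\max_{m<B}\mathbb Ea_m$ and $W=\sum_m\mathbb Ea_m$. Then

$$\mathbb E\sum_ma_mL_m\le C\Big(k+\sqrt\rho\sum_j\log(1+Bp_j)+k\sqrt{W/B}\Big).$$

*Proof.* Put $\phi(x,y)=x\log(x/y)-x+y\ge0$. Since $\log\sum_jw_j\le\sum_jw_j-1$, we have $L_m\le\sum_j\phi(p_j,w_j)\le U_m+V_m$, where

$$U_m=\sum_{n_j=0}p_j\log\frac k\nu,$$

$$V_m=\frac{\nu}{m+1}+\sum_{n_j=0}p_j\log^+\big((m+1)p_j\big)+\frac1m\sum_{n_j>0}\phi(mp_j,n_j).$$

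Both are nonnegative. The last term is absent when $m=0$.

The variable $U_m$ is the conditional mean of a charge $\log(k/\nu)$ paid if the next symbol is new. Each value of $\nu$ is charged at most once, so $\sum_m\mathbb EU_m\le\log(k^k/k!)\le k$.

Put $v_m=\sum_j\min(p_j,\frac1{m+1})$, so that $\frac1{m+1}\le v_m\le\frac k{m+1}$. We show that $\|V_m\|_2\le Cv_m$ by treating its terms separately.

* The indicators of $n_j>0$ are pairwise negatively correlated. Hence $\|\nu\|_2\le2+\sum_j\min(1,mp_j)$.
* A term of the second sum vanishes unless $y=(m+1)p_j>1$. Its norm is then at most $y(\log y)e^{-(y-1)/2}/(m+1)\le C/(m+1)$.
* If $mp_j\le1\le n_j$, then $\phi(mp_j,n_j)\le n_j$. The sum of $n_j$ over all $j$ with $mp_j\le1$ is binomial, with norm at most $1+\sum_j\min(1,mp_j)$.
* If $y=mp_j>1$ and $n_j>0$, then $\phi(y,n_j)\le(n_j-y)^2/n_j$. Binomial moments give $\mathbb E(n_j-y)^8\le Cy^4$ and
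$$\mathbb E[n_j^{-4};n_j>0]\le120\,\mathbb E\frac1{(n_j+1)\cdots(n_j+4)}\le120y^{-4}.$$
By Cauchy–Schwarz, $\|\phi(y,n_j)\mathbf 1_{n_j>0}\|_2\le C$.

Adding these bounds proves the claim. Consequently $\mathbb E\sum a_mL_m\le k+C\sum v_m\sqrt{\mathbb Ea_m}$.

Finally, $\min(p_j,\frac1{m+1})\le2p_j/(1+(m+1)p_j)$ gives $\sum_{m<B}v_m\le2\sum_j\log(1+Bp_j)$. Cauchy–Schwarz gives $\sum_{m\ge B}v_m\sqrt{\mathbb Ea_m}\le k\sqrt{W/B}$. ∎

Generate the chain by attaching to each state $i$ an i.i.d. list of successors with law $P_i$, and using one entry per visit. At the $(m+1)$st visit to $i$, the loss of $q$ is the variable $L_m$ of that list. Call it $L_{i,m}$.

### 5.2 Stationary chains

It suffices to treat class 3. Class 1 satisfies its condition with $2T$, by the spectral theorem. In class 2, let $E$ denote averaging under the stationary law $\pi$. For $t\ge jT$, with $j\ge1$, the operator $P^t-E$ has norm at most $2^{-j}$ on $L^\infty(\pi)$ and at most 2 on $L^1(\pi)$. By interpolation its $L^2(\pi)$ norm is at most $2^{(1-j)/2}$. Summing covariances gives the condition of class 3 with $CT$.

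Put $S=\min(n,T)$, $\lambda=1-1/S$ and $G=\sum_{t\ge0}\lambda^tP^t$. Every row of $G$ sums to $S$. Let $N_i(t)$ count the visits to $i$ up to time $t$.

**Step 1: variance of the visit counts.** We claim that

$$\operatorname{Var}N_i(h)\le Ch\pi_iG_{ii}.\tag{10}$$

We use a resolvent decomposition, as in [13]. Norms and inner products are those of $L^2(\pi)$. Let $u(j)=G_{ji}$, so that $\mathbf 1_i=\lambda(u-Pu)+u/S$. Taking the inner product with $u$ gives

$$\pi_iG_{ii}=\lambda\mathcal E+\|u\|^2/S,\qquad \mathcal E:=\langle u,u-Pu\rangle=\tfrac12\mathbb E\big(u(X_2)-u(X_1)\big)^2.$$

Moreover,

$$N_i(h)=\lambda\sum_{t\le h}\big(u(X_{t+1})-Pu(X_t)\big)+\lambda\big(u(X_1)-u(X_{h+1})\big)+\frac1S\sum_{t\le h}u(X_t).$$

The first term is a martingale with variance at most $2\lambda^2h\mathcal E$. The second has variance at most $4\|u\|^2$. The third has variance at most $h\|u\|^2/S$, by the condition of class 3 if $S=T$ and trivially if $S=n$. Since $S\le3h$, all three variances are $O(h\pi_iG_{ii})$. This proves (10).

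**Step 2: the cost of one row.** By convexity and stationarity, the risk of (9) is at most

$$\frac2n\sum_i\mathbb E\sum_m\mathbf 1\{N_i(h)\le m<N_i(n)\}\,L_{i,m}.$$

States with $\pi_i=0$ contribute nothing. For the others put $\mu=h\pi_i$ and apply Lemma 7 with $B=\lceil\mu/2\rceil$. Here $W=(n-h)\pi_i\le4B$. By (10) and Chebyshev's inequality, $\rho\le C\min(1,G_{ii}/\mu)$.

Since $y^{-1/2}\log y\le1$ for $y\ge1$,

$$\min\big(1,\sqrt{G_{ii}/\mu}\big)\log(1+\mu P_{ij})\le1+\log(1+G_{ii}P_{ij}).$$

The risk is therefore at most

$$\frac Cn\sum_{i,j}\log(2+P_{ij}G_{ii}).\tag{11}$$

**Step 3: summing the rows.** The bound $G_{ii}\le S$ alone would give $\log(2+S/k)$. To gain the second factor of $k$, we use the fact that a state which is revisited often must also be reached often from its likely successors.

The strong Markov property gives $G_{ji}\le G_{ii}$. Also $G=I+\lambda PG$, so

$$\sum_jP_{ij}(G_{ii}-G_{ji})\le1.$$

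All terms are nonnegative, and hence $P_{ij}G_{ii}\le1+P_{ij}G_{ji}$. By Cauchy–Schwarz,

$$\sum_{i,j}\sqrt{P_{ij}G_{ji}}\le\sqrt{k\cdot kS}=k\sqrt S.$$

Using $\log(3+y)\le2\log(2+\sqrt y)$ and Jensen's inequality, we bound (11) by

$$\frac{Ck^2}n\log\Big(2+\frac{\sqrt S}k\Big)\asymp\frac{k^2}n\log\Big(2+\frac S{k^2}\Big).$$

This is the upper bound in Theorem 4. ∎

### 5.3 Arbitrary initial law

Put $\omega_x(t)=\Pr(X_{n-t+1}=x)$ for $h<t\le n$, and $\omega_x(t)=0$ otherwise, including at $t=\infty$. By convexity and the Markov property, the risk of (9) is at most

$$\frac2n\sum_{x,t}\omega_x(t)\,\mathbb E_xD\big(P_{X_t}\|q(X_1^t)\big),$$

where $\mathbb E_x$ refers to the chain started at $x$.

For each pair $(x,i)$, apply Lemma 7 to that chain, with $a_m$ equal to the value of $\omega_x$ at the time of the $(m+1)$st visit to $i$. The resulting totals satisfy $\sum_{x,i}W_{x,i}=\sum_{x,t}\omega_x(t)\le n$.

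With $B=\lfloor W_{x,i}\rfloor+1$, the lemma and Jensen's inequality bound the contribution of $(x,i)$ to the sum by $Ck\log(2+W_{x,i}/k)$. Jensen's inequality over the $k^2$ pairs then bounds the risk by $C\frac{k^3}n\log(2+n/k^3)$. ∎

## 6. Lower bounds in Theorems 4 and 5

We use the van Trees inequality [14]. Suppose a scalar parameter has a continuously differentiable prior density that vanishes at the ends of its interval and has Fisher information $J$. Suppose the data have a smooth positive likelihood on a finite set, with Fisher information at most $I$. Then every estimator has Bayes mean squared error at least $1/(I+J)$.

For $r\ge2$, let $M$ be a random symmetric stochastic $r\times r$ matrix. Its entries above the diagonal are independent, with a squared-cosine density on $[\frac1{2r},\frac3{4r}]$. This density has Fisher information $Cr^2$. All entries of $M$ are at least $1/(2r)$, its diagonal entries are at least $1/4$, and its stationary law is uniform.

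**Lemma 8.** Let the data be either $t\ge0$ transitions of the stationary $M$-chain, or $t$ independent transitions from uniform states. For any estimates $q_i$ of the rows,

$$\frac1r\sum_i\mathbb E\,D(M_i\|q_i)\ge\frac{cr^2}{t+r^2}.$$

The same lower bound holds for the Bayes risk of predicting the next state from a stationary path $Y_1^t$, $t\ge1$.

*Proof.* Fix $i\ne j$ and condition on the other free entries. Only transitions out of $i$ or $j$ carry information about $M_{ij}$, so the Fisher information is at most $t\cdot\frac2r(2r+4)\le8t$. Every estimate of $M_{ij}$ therefore has mean squared error at least $c/(t+r^2)$.

Let $\tilde q_{ij}$ be $q_{ij}$ clipped to $[\frac1{2r},\frac3{4r}]$. Then

$$D(M_i\|q_i)\ge\sum_j\big(\sqrt{M_{ij}}-\sqrt{q_{ij}}\big)^2\ge\frac r3\sum_{j\ne i}(M_{ij}-\tilde q_{ij})^2.$$

Averaging over $i$ proves the first claim.

Given $M$ and $Y_1^{t-1}$, every value of $Y_t$ has probability at least $1/(2r)$. The second claim follows by applying the first to $q_i=\hat q(Y_1^{t-1},i)$. ∎

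**Lower bound in Theorem 4.** With $r=k$, the matrix $M$ belongs to all three classes, since each row dominates half the uniform law. Lemma 8 gives $\mathrm{Risk}(k,n,T)\ge ck^2/n$.

For the logarithm we use an unbalanced version of the lazy-state construction of [2]. Let $r=k-1$ and $H=\lfloor\min(n,T)/2\rfloor\ge2$. Add a state 0 and set

$$P_{00}=1-\frac1n,\qquad P_{0j}=\frac1{nr},\qquad P_{i0}=\frac1H,\qquad P_{ij}=\Big(1-\frac1H\Big)M_{ij}.$$

This chain is irreducible and reversible, with $\pi_0=n/(n+H)\ge1/2$. Every row gives mass at least $1/H$ to state 0. Hence the absolute spectral gap is at least $1/H$, the mixing time is at most $2H$, and the chain belongs to all three classes.

For $1\le t\le H$, consider the event that the first $n-t$ states are 0 and the last $t$ are not. These events are disjoint. The probability of each is independent of $M$ and equals

$$\pi_0(1-1/n)^{n-t-1}\,n^{-1}(1-1/H)^{t-1}\ge c/n.$$

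Conditionally on the event, the last $t$ states form a stationary $M$-chain. By the chain rule for divergence, the loss is at least $1-1/H\ge1/2$ times the loss of a predictor for that chain. Lemma 8 gives

$$\mathrm{Risk}(k,n,T)\ge\frac cn\sum_{t=1}^H\frac{r^2}{t+r^2}\ge\frac{ck^2}n\log\Big(1+\frac H{k^2}\Big).$$

Together with the bound $ck^2/n$, this proves Theorem 4. ∎

**Lower bound in Theorem 5.** For $3\le k<16$, use Theorem 4 with $T=\infty$. Otherwise put $r=\lfloor k/4\rfloor$. We use a cycle as a clock, a device also used for hitting times in [15]. It makes a rarely observed transition occur exactly when the prediction is due.

The chain has two parts, which together use $4r-2\le k$ states.

* A *working cycle* has $r$ layers. The first two layers, $A$ and $A'$, have $r$ states each, and the others have one state each. The transition from $A$ to $A'$ is given by $M$. The transition from the last layer into $A$ is uniform. All other transitions are deterministic.
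* A *waiting cycle* has states $z_1,\dots,z_r$, visited in order. From $z_r$ the chain moves to a uniform state of $A$ with probability $1/N$, and otherwise to $z_1$.

Here $N\asymp n/k$ is the number of times in $[2,n]$ congruent to $n$ modulo $r$. Start in the waiting cycle, with the phase chosen so that the chain is in $A\cup\{z_1\}$ at those times.

For each $0\le t<N$, the chain enters the working cycle at time $n-tr$ with probability at least $1/(eN)$, independently of $M$. The sample then contains exactly $t$ independent $M$-transitions from uniform states, and $X_n$ is an independent uniform state of $A$. By Lemma 8, the Bayes risk is at least

$$\frac cN\sum_{t=0}^{N-1}\frac{r^2}{t+r^2}\ge\frac{cr^2}{N}\log\Big(1+\frac N{r^2}\Big)\asymp\frac{k^3}n\log\Big(2+\frac n{k^3}\Big).$$

This proves Theorem 5. ∎
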